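\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\uu{\mathbf u}\def\uv{\mathbf v}\def\uw{\mathbf w}
\def\ux{\mathbf x}\def\uy{\mathbf y}\def\uz{\mathbf z}
\def\uH{\mathbf H}\def\uG{\mathbf G}\def\uU{\mathbf U}\def\uW{\mathbf W}
\def\BL{\mathbf\Lambda}\def\fP{\mathfrak P}\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\pmn{\par\medskip\noindent}
\def\psn{\par\smallskip\noindent}

\begin{document}

\title{Anderson localization in an $N$-particle continuous model\\
with Coulomb or more slowly decaying interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
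\maketitle

\begin{abstract}
We prove exponential and strong dynamical localization near the bottom of the spectrum for any finite number of interacting particles in $\R^d$, $d\ge1$, in a random alloy. The interaction may have either sign and any strength, and may decay like an arbitrarily small power of the distance, or even more slowly. For $d\ge2$ this includes the unscreened Coulomb interaction of arbitrary charges. The amplitudes of the alloy have H\"older continuous conditional distributions; no independence, mixing or covering condition is imposed.
\end{abstract}

\section{Introduction. The $N$-particle Hamiltonian with long-range interaction}

{\bf 1A. The model.} Fix $N\ge2$ and $d\ge1$. We study the operator
\begin{equation}\label{H}
\uH(\omega)=-\tfrac12\mathbf\Delta+\uU(\ux)+\sum_{j=1}^NV(x_j;\omega),
\qquad V(x;\omega)=\sum_{s\in\Z^d}{\rm V}_s(\omega)\,\varphi_s(x-s),
\end{equation}
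in $L^2(\R^{Nd})$. Here $\ux=(x_1,\dots,x_N)$ lists the positions of the particles, $\uU$ is their interaction, and $V$ is an alloy-type potential with random amplitudes ${\rm V}_s$.

Boutet de Monvel, Chulaevsky, Stollmann and Suhov \cite{BCSS09} obtained exponential localization at low energies for $N=2$ and a bounded, non-negative, short-range interaction. The corresponding lattice theory is due to Chulaevsky and Suhov \cite{CS09}, who used the Multi-Scale Analysis (MSA), and to Aizenman and Warzel \cite{AW09}. For non-negative interactions of finite range, the continuous result was extended to all $N$ in \cite{BCSS10} and to dynamical localization in \cite{CBS11}. Klein and Nguyen \cite{KN15} obtained sub-exponential dynamical bounds without a covering condition. Strongly mixing amplitudes are considered in \cite{E17}.

For interactions of infinite range, the strongest results known to us are the following. Fauser and Warzel \cite{FW15} allow a bounded pair potential of order $|x|^{-A}$ provided that
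\[
A>(48N-8)\,d ;
\]
for two particles in $\R^3$ this means $A>264$. In that case they obtain stretched-exponential decay. If the interaction is not repulsive, they assume either weak coupling or a Lifshitz-type estimate. Exponential decay of eigenfunctions was proved for interactions of order $\exp(-|x|^\zeta)$ by Chulaevsky \cite{C14A,C14B}, for a special class of alloys, and by Chulaevsky and Suhov \cite{CS17} on graphs. None of these results reaches the Coulomb interaction, a case already pointed out in \cite{AW10}.

The present paper removes two restrictions.
\psn
$\bullet\quad$\textbf{First}, the decay of the interaction. Every exponent $A>0$ is allowed, for every $N$, and the eigenfunctions still decay exponentially.
\psn
$\bullet\quad$\textbf{Second}, its sign and boundedness. Attractive and singular forces of any strength are allowed, so the low-energy states may consist of bound clusters.
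\psn
We also dispense with all assumptions on the decay of correlations of the amplitudes.

The obstacle is the following. Two groups of particles at distance $L$ are coupled with strength $L^{-A}$. One can neglect the coupling if the decoupled system has no eigenvalue that close to the energy. But the Wegner estimate bounds the probability of the contrary event only by $L^{-A}$ times a volume factor, which is useless for small $A$. We therefore do not exclude such resonances. We show that they are very unlikely to occur in every layer of a cube, and one layer free of resonances gives sub-exponential decay. A second induction, which follows the displacement of one particle at a time, makes the decay exponential.

\pmn
\textit{\textbf{The paper is organized} in the following way.}
\psn$\triangleright\;$ \textbf{Section 2} contains the deterministic resolvent inequalities.
\psn$\triangleright\;$ \textbf{Section 3} deals with decoupling, the Wegner and initial scale bounds, and tunneling.
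\psn$\triangleright\;$ \textbf{Section 4} reduces localization to two fixed-energy estimates.
\psn$\triangleright\;$ \textbf{Sections 5 and 6} prove the first estimate, for split cubes and then for all cubes. \textbf{Section 7} proves the second. The main new arguments are in Sections 5 and 7.
\psn$\triangleright\;$ \textbf{Appendices A and B} prove the tunneling lemma and the reduction theorem.

\pmn
{\bf 1B. Basic notations.} We write $|\cdot|$ for the max-norm and $\|\cdot\|$ for $L^2$ and operator norms. The letter $J$ denotes a non-empty subset of $\{1,\dots,N\}$, and $\ux_J=(x_j)_{j\in J}$. For $\uu\in(\Z^d)^J$ and an integer $L\geq 1$, put
\[
\BL_L(\uu)=\prod_{j\in J}\Lambda_L(u_j),\qquad \Lambda_L(u)=\{x\in\R^d:|x-u|<L\}.
\]
The letters $\uu,\uv,\uw,\uy,\uz$ always denote lattice points, and we call the components $u_j$ the particles of $\uu$. The indicator of the cell $\BL_1(\uu)$ is $\chi_\uu$. The Hausdorff distance between the sets of particles of $\uu$ and $\uv$ is $d_H(\uu,\uv)$. Note that $d_H(\uu,\uv)\ge|\uu|-|\uv|$.

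Decay is measured by the \emph{rate functions}
\[
h_{k,a}(r)=\exp_k(a\ln_kr),\qquad k\ge1,\quad 0<a<1,
\]
where $\exp_k$ and $\ln_k$ are $k$-fold iterates and $r$ is large. Thus $h_{1,a}(r)=r^a$ and $h_{2,a}(r)=\exp((\ln r)^a)$. For all $a,a'\in(0,1)$, $A>0$ and sufficiently large $r$,
\begin{gather}
h_{k,a}\circ h_{k,a'}=h_{k,aa'},\qquad h_{k+1,a}(r)=\exp h_{k,a}(\ln r),\label{h1}\\
(\ln r)^A\le h_{k+1,a'}(r)\le h_{k,a}(r)\le r^a,\label{h2}\\
h_{k,aa'}(r)\le h_{k,a}(r)^{a'},\qquad h_{k,a}(\lambda r)\le\lambda^ah_{k,a}(r)\quad(\lambda\ge1).\label{h3}
\end{gather}
Indeed, \eqref{h1} is immediate, \eqref{h2} follows from it by induction on $k$, and together they give the first part of \eqref{h3}. For the second part, $rh'(r)/h(r)$ equals $a$ if $h=h_{1,a}$. If $h=h_{k+1,a}$, it equals $h_{k,a}'(\ln r)$, which is at most $a$ by induction.

\pmn
{\bf 1C. Interaction and external potential.} Let $\uU(\ux)=\sum_{|A|\ge2}U_A(\ux_A)$, where $A$ runs over subsets of $\{1,\dots,N\}$ and the $U_A$ are real functions. We assume:
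\psn
\textbf{(D1)} \emph{Local singularities}: each $|U_A|$ is form-bounded with respect to the Laplacian, with relative bound zero.
\psn
\textbf{(D2)} \emph{Decay}: for some $k\ge1$ and $a\in(0,1)$, we have $|U_A(\ux_A)|\le1/h_{k,a}(\diam\ux_A)$ whenever $\diam\ux_A=\max_{i,j\in A}|x_i-x_j|$ is large enough.
\psn
\textbf{(D3)} \emph{Invariance or positivity}: either every $U_A$ is invariant under a common translation of its arguments, or every $U_A$ is non-negative.
\psn
Any power-law decay gives (D2) with $k=1$. After halving $a$ we may, and do, assume that
\begin{equation}\label{tail}
\sum_A\ \sup_{\diam\ux_A\ge r}|U_A(\ux_A)|\le1/h_{k,a}(r)\qquad\text{for large }r.
\end{equation}
On the external potential we impose the following conditions.
\psn
\textbf{(E1)} \emph{Amplitudes}: $0\le{\rm V}_s\le1$. (Any other upper bound can be absorbed into $\varphi_s$.)
\psn
\textbf{(E2)} \emph{Bump functions}: the $\varphi_s$ are non-negative, uniformly bounded, and vanish outside $\Lambda_R(0)$ for some integer $R$.
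\psn
\textbf{(E3)} \emph{Non-degeneracy}: $\Phi=\sum_s\varphi_s(\cdot-s)$ satisfies $\inf_{u\in\R^d}\int_{\Lambda_R(u)}\Phi>0$.
\psn
\textbf{(E4)} \emph{Conditional H\"older continuity}: there are $C_V\ge1$ and $b\in(0,1]$ such that, for every $s$, almost surely
\[
\P\big\{{\rm V}_s\in[y,y+\epsilon]\ \big|\ {\rm V}_t,\ t\ne s\big\}\le C_V\epsilon^b\qquad(y\in\R,\ \epsilon>0).
\]
By (D1), (E1) and (E2), the operator \eqref{H} is defined by its quadratic form on $H^1(\R^{Nd})$.

\pmn
{\bf 1D. Main result.}

\begin{Thm}\label{Main}
Assume {\rm(D1)--(D3)} and {\rm(E1)--(E4)}, and let $E_0^*=\inf\sigma(-\frac12\mathbf\Delta+\uU)$. There are non-random $\eta,m^*,C>0$ and $\zeta^*\in(0,1)$ such that the following holds in $I=[E_0^*,E_0^*+\eta]$.
\psn
{\rm(i)} Almost surely the spectrum of $\uH$ in $I$ is pure point, and every eigenfunction $\Psi$ with eigenvalue in $I$ satisfies, for some $C_\Psi<\infty$,
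\[
\|\chi_\uu\Psi\|\le C_\Psi\,e^{-m^*|\uu|},\qquad\uu\in\Z^{Nd}.
\]
{\rm(ii)} Let $k$ be as in {\rm(D2)}, and let $P_I$ be the spectral projection of $\uH$. For all $\uu,\uv\in\Z^{Nd}$,
\[
\E\Big[\sup_{|\phi|\le1}\|\chi_\uu\,\phi(\uH)P_I\,\chi_\uv\|\Big]\le C\exp\big(-h_{k,\zeta^*}(C+d_H(\uu,\uv))\big),
\]
the supremum being over Borel functions. For power-law decay the right side is at most $C\exp(-d_H(\uu,\uv)^{\zeta^*})$.
\end{Thm}

By \eqref{h2}, part (ii) gives $\E\sup_t\|\,|\ux|^se^{-it\uH}P_I\chi_\uv\|<\infty$ for every $s>0$.

\begin{Cor}
Under {\rm(E1)--(E4)}, both conclusions hold, with $k=1$, for
\[
\uU(\ux)=\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|_2^{\,A}},\qquad e_1,\dots,e_N\in\R,\quad0<A<\min(2,d),
\]
where $|\cdot|_2$ is the Euclidean norm. In particular, they hold for Coulomb systems in $\R^3$.
\end{Cor}

\noindent\textbf{Remark.} Suppose that for each $\epsilon>0$ the conditional probabilities of $\{{\rm V}_s<\epsilon\}$ in (E4) are uniformly positive. Then $\sigma(\uH)=[E_0^*,\infty)$ almost surely, so $I$ lies in the spectrum. Indeed, $V$ is then arbitrarily small on arbitrarily large and mutually distant cubes. In the invariant case, $-\frac12\mathbf\Delta+\uU$ has spectrum $[E_0^*,\infty)$, and one translates its compactly supported Weyl functions into such a cube. In the non-negative case $E_0^*=0$, and one places one-particle Weyl functions in $N$ such cubes.

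\pmn\textbf{Remark.} The constants depend on $N$, and $\zeta^*$ is small. For the rapidly decaying interactions treated there, \cite{KN15} (finite range) and \cite{FW15} (exponential decay) give better rates in (ii), which we do not recover. For the alloys of \cite{C14B}, the distance $d_H$ can be replaced by the symmetrized norm distance; see the end of Appendix B.

\section{Resolvent inequalities}

Let $\uH^J$ be the Hamiltonian of the particles in $J$; it contains the terms $U_A$ with $A\subset J$. Let $\uH_0^J$ be the same operator with $V=0$, and let $E_J=\inf\sigma(\uH_0^J)$. For a cube $\BL=\BL_L(\uu)\subset(\R^d)^J$, we denote by $\uH_\BL$ and $\uH_{0,\BL}$ the Dirichlet restrictions, and put $\uG_\BL(E)=(\uH_\BL-E)^{-1}$. The quantity to be estimated is
\[
g_L(\uu;E)=\max_{|\uz-\uu|=L-1}\|\chi_\uu\uG_{\BL_L(\uu)}(E)\chi_\uz\|.
\]
All norms involving a resolvent are taken to be $+\infty$ on the spectrum. We often omit $E$.

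The operator $\uH_\BL$ depends only on the amplitudes within distance $L+R$ of the particles of $\uu$. It satisfies
\begin{equation}\label{lower}
\uH_\BL\ge E_J,\qquad\uH_\BL\ge-\tfrac14\mathbf\Delta-C .
\end{equation}
Hence it has at most $CL^{Nd}$ eigenvalues below $2+\max_J|E_J|$. We call these the \emph{low} eigenvalues. To absorb constants, we fix
\[
p=(N+1)d+1
\]
and assume from now on that the radii of all cubes other than cells are sufficiently large. A cube of radius $L$ then has at most $L^p$ lattice points and at most $L^p$ low eigenvalues.

\subsection{The geometric resolvent inequality}

We use this standard inequality (cf.\ \cite{St01}) in the cell-by-cell form of \cite{BCSS09}, with a source term.

\begin{Lem}\label{GRI}
Let $\BL=\BL_L(\uu)$, $E\le1$ and $E\notin\sigma(\uH_\BL)$. If $\psi\in H^1(\BL)$ is a weak solution of $(\uH^J-E)\psi=\xi$ in $\BL$, then
\[
\|\chi_\uu\psi\|\le L^p\Big(\max_{|\uz-\uu|=L-1}\|\chi_\uu\uG_\BL\chi_\uz\|\,\|\chi_\uz\psi\|+\|\uG_\BL\|\,\|\xi\|_{L^2(\BL)}\Big).
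\]
\end{Lem}

\begin{proof}
Take a smooth cutoff $\theta$, equal to $1$ for $|\ux-\uu|\le L-4/3$ and to $0$ for $|\ux-\uu|\ge L-2/3$, with derivatives bounded uniformly in $L$. Then
\[
\theta\psi=\uG_\BL\big(\theta\xi-\nabla\theta\cdot\nabla\psi-\tfrac12(\mathbf\Delta\theta)\psi\big).
\]
The support of $\nabla\theta$ is covered by the sets $\{|\ux-\uz|\le1/2\}$ with $|\uz-\uu|=L-1$. Let $\vartheta$ be a cutoff equal to $1$ on such a set and supported in $\BL_1(\uz)$. Testing the equation against $\vartheta^2\psi$ and using \eqref{lower} and $E\le1$, we get $\|\nabla(\vartheta\psi)\|\le C(\|\chi_\uz\psi\|+\|\chi_\uz\xi\|)$. Summation over $\uz$ finishes the proof.
\end{proof}

\subsection{Energies below the spectrum}

Suppose that $\uH_\BL-E\ge\gamma>0$, and let $F$ be a real Lipschitz function with $|\nabla F|_2^2\le\gamma$. The real part of the form of $e^{-F}(\uH_\BL-E)e^F$ is $\uH_\BL-E-\frac12|\nabla F|_2^2\ge\gamma/2$. This gives the Combes--Thomas bounds \cite{CT73}
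\begin{equation}\label{CT}
\|e^{-F}\uG_\BL(E)e^F\|\le2/\gamma,\qquad g_L(\uu;E)\le(2/\gamma)\,e^{-\sqrt\gamma\,(L-3)}.
\end{equation}

\subsection{Descent through one layer}

The next lemma is a simple variant of the radial descent used in \cite{BCSS09}; see also \cite{DK89}.

\begin{Lem}\label{Layer}
Let $E\le1$, and let $n,r,\rho$ be positive integers with $r\le\rho$ and $\rho+(n+1)r\le L-2$. Suppose that $g_r(\uy;E)\le q$ whenever $|\uy-\uu|\in[\rho-nr,\rho+nr]$. Then
\[
g_L(\uu;E)\le L^p\,\|\uG_{\BL_\rho(\uu)}\|\,\|\uG_{\BL_L(\uu)}\|\,(r^pq)^n .
\]
\end{Lem}

\begin{proof}
Let $\psi=\uG_{\BL_L(\uu)}\chi_\uw\phi$, with $|\uw-\uu|=L-1$ and $\|\phi\|=1$. It solves the homogeneous equation in $\BL_{L-2}(\uu)$. Apply Lemma \ref{GRI} in $\BL_\rho(\uu)$. Then apply it $n$ times in cubes of radius $r$, each centered at the maximizing point of the preceding application. These centers lie in the given layer. Finally use $\|\psi\|\le\|\uG_{\BL_L(\uu)}\|$.
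\end{proof}

\section{Partial decoupling, resonances and tunneling}

Let $\fP$ be the set of all laws on $[0,1]^{\Z^d}$ that satisfy (E4) with the given $C_V$ and $b$. \emph{Every probabilistic bound below is asserted for all laws in $\fP$, with the same constants.} The following observation then replaces independence; conditioning is used to a similar end in \cite{AM93}.

\begin{Lem}\label{Cond}
Let $\P\in\fP$ and let $S\subset\Z^d$ be finite. Almost surely, the conditional law of $({\rm V}_s)_{s\in S}$ given $({\rm V}_s)_{s\notin S}$ is the $S$-marginal of a law in $\fP$.
\end{Lem}

\begin{proof}
Conditioning this law further on $S\setminus\{s\}$ gives, almost surely, the conditional law appearing in (E4). Take its product with independent uniform variables outside $S$.
\end{proof}

\subsection{Decoupling and the motion of the center of mass}

For every partition $J=J'\sqcup J''$,
\begin{equation}\label{subadd}
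E_J\le E_{J'}+E_{J''};\qquad\text{in particular, }E_J\le0 .
\end{equation}
In the invariant case of (D3), multiply compactly supported trial functions for $J'$ and $J''$, translate them apart and use \eqref{tail}. In the non-negative case every $E_J$ vanishes, as products of wide and mutually distant one-particle functions show.

Write a cube as $\BL=\BL'\times\BL''$ according to the partition. Then
\begin{equation}\label{dec}
\uH_\BL=\uH_{\BL'}\otimes1+1\otimes\uH_{\BL''}+\uW .
\end{equation}
If $|x_i-x_j|\ge D$ on $\BL$ for all $i\in J'$, $j\in J''$, and $D$ is large, then $\|\uW\|\le1/h_{k,a}(D)$. Let $\lambda_l$ and $\Pi_l$ be the eigenvalues and eigenprojections of $\uH_{\BL''}$. The resolvent of $\uH_\BL-\uW$ is the orthogonal sum
\begin{equation}\label{tensor}
\uG^0(E)=\bigoplus_l\uG_{\BL'}(E-\lambda_l)\otimes\Pi_l .
\end{equation}
By \eqref{lower} and \eqref{subadd},
\begin{equation}\label{window}
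E\le E_J+\eta\quad\Longrightarrow\quad E-\lambda_l\le E_{J'}+\eta\ \text{ for all }l.
\end{equation}

The next lemma takes over the role played by positivity of the interaction in earlier work.

\begin{Lem}\label{CM}
For each $c_0>0$ there is $c_1>0$ with the following property. Let $\BL=\BL_L(\uu)$, $j\in J$ and $0\le Q\le\Phi$. Suppose that $\Lambda_L(u_j)$ is covered by non-overlapping cubes of side $\rho\ge1$, on each of which $Q$ has mean at least $c_0$. Then
\[
\uH_{0,\BL}+Q(x_j)\ge E_J+c_1\rho^{-2}.
\]
\end{Lem}

\begin{proof}
For $\psi\in C_c^\infty(\BL)$ we have
\begin{equation}\label{cm}
\langle\psi,(\uH_0^J-E_J)\psi\rangle\ge\frac1{2|J|}\Big\|\sum_{i\in J}\nabla_i\psi\Big\|^2 .
\end{equation}
In the non-negative case this is the Cauchy--Schwarz inequality. In the invariant case, the right side is the kinetic energy of the center of mass. The rest of $\uH_0^J$ acts only in the coordinates orthogonal to the diagonal, so its spectrum begins at $E_J$, and \eqref{cm} follows.

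In the variables $X=x_j$ and $x_i-x_j$, $i\ne j$, we have $\sum_i\nabla_i=\nabla_X$. Fix the differences, and regard $\psi$ as a function $\phi(X)$, extended by zero. Let $K$ be one of the covering cubes and $\phi_K$ the mean of $\phi$ over $K$. Then
\[
c_0|K|\,|\phi_K|^2\le2\int_KQ|\phi|^2+2\|\Phi\|_\infty\int_K|\phi-\phi_K|^2 .
\]
By the Poincar\'e inequality, $\int_K|\phi|^2\le C\rho^2\int_K(|\nabla\phi|_2^2+Q|\phi|^2)$. Sum over $K$, integrate over the differences and use \eqref{cm}.
\end{proof}

Taking $Q=\Phi$ and $\rho=2R$, we obtain from (E3) a number $\eta_0\in(0,1/4]$ such that
\begin{equation}\label{lift}
\uH_\BL+\Phi(x_j)\ge E_J+4\eta_0\qquad\text{for all }J,\ \BL\text{ and }j\in J.
\end{equation}

\subsection{Wegner-type and initial scale bounds}

The following proof combines Stollmann's monotonicity argument \cite{St00} with the idea of \cite{BLS11} that a bound like \eqref{lift} can replace the covering condition.

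\begin{Lem}\label{Weg}
Let $\BL=\BL_L(\uu)$, $j\in J$ and $S=\{s:|s-u_j|\le L+R\}$. For $E\le E_J+\eta_0$ and $\delta>0$,
\[
\P\big\{\dist(E,\sigma(\uH_\BL))\le\delta\ \big|\ {\rm V}_s,\ s\notin S\big\}\le L^p\delta^b .
\]
The energy $E$ may depend on the amplitudes outside $S$.
\end{Lem}

\begin{proof}
We may assume $\delta\le\eta_0/2$. Put $\tau=2\delta/\eta_0\le1$, and let $\lambda({\rm V})$ be the $l$-th eigenvalue, counted with multiplicity. By \eqref{lift},
\[
\uH_\BL({\rm V}+\tau\one_S)\ge\uH_\BL({\rm V})+\tau\Phi(x_j)\ge(1-\tau)\uH_\BL({\rm V})+\tau(E_J+4\eta_0).
\]
If $|\lambda({\rm V})-E|\le\delta$, the min-max principle gives $\lambda({\rm V}+\tau\one_S)\ge\lambda({\rm V})+4\delta$. Thus
\[
\lambda({\rm V})\le E+\delta<\lambda({\rm V}+\tau\one_S).
\]
Raise the amplitudes in $S$ by $\tau$ one at a time, in a fixed order. By monotonicity, if the level $E+\delta$ is crossed when ${\rm V}_s$ is raised, then ${\rm V}_s$ lies in an interval of length $\tau$ determined by the other amplitudes. By (E4), the conditional probability is therefore at most $|S|C_V\tau^b$. Sum over the $CL^{Nd}$ indices $l$ that can give a low eigenvalue.
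\end{proof}

\begin{Lem}\label{ILS}
For large $L$ and $E\le E_J+L^{-2}$, we have $\P\{g_L(\uu;E)>e^{-L^{1/3}}\}\le e^{-L^{1/3}}$.
\end{Lem}

\begin{proof}
Fix $j\in J$. Cover $\Lambda_L(u_j)$ by at most $L^d$ non-overlapping cubes whose side $\rho\in[\sqrt L,2\sqrt L]$ is a multiple of $2R$. The mean of $V$ over one of them is $\sum_sa_s{\rm V}_s$, where $0\le a_s\le C\rho^{-d}$ and $c\le\sum_sa_s\le C$. By (E4), the conditional expectation of ${\rm V}_s$ given any other amplitudes is at least a positive constant. By the Azuma--Hoeffding inequality, the mean exceeds a fixed $c_0>0$ except with probability $e^{-c\rho^d}$. So Lemma \ref{CM} gives $\uH_\BL\ge E_J+c_1/(4L)$ except with probability $L^de^{-c\sqrt L}$. Now apply \eqref{CT}.
\end{proof}

\subsection{Tunneling}

Formula \eqref{tensor} involves many energies at once. The next lemma, proved in Appendix A, controls all non-resonant energies by means of a fixed-energy bound.

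\begin{Lem}\label{Tun}
Let $\eta,\delta\in(0,1]$ and $e^{-L}\le q\le1$. Suppose that $\P\{g_L(\uu;E)>q\}\le\delta^2$ for each $E\le E_J+\eta$. Then, with probability at least $1-48\delta$,
\begin{equation}\label{NT}
g_L(\uu;E)\le8q^{1/4}/\delta\quad\text{for all }E\le E_J+\eta\text{ with }\dist(E,\sigma(\uH_{\BL_L(\uu)}))\ge\delta .
\end{equation}
\end{Lem}

A cube with property \eqref{NT} is called \emph{$(q,\delta)$-non-tunneling}.

\section{Reduction of localization to the fixed-energy MSA}

Let $0<\eta\le\eta_0/2$. Consider the following two bounds. Each is required for all sufficiently large $L$, uniformly in $\uu\in(\Z^d)^J$, $E\le E_J+\eta$ and $\P\in\fP$.
\psn
$\mathbf S(J,\eta)$: for some $\zeta\in(0,1)$, and $k$ as in (D2),
\begin{equation}\label{S}
\P\big\{g_L(\uu;E)>e^{-h_{k,\zeta}(L)}\big\}\le e^{-h_{k,\zeta}(L)}.
\end{equation}
$\mathbf X(J,\eta)$: for some $m\in(0,1]$ and some rate function $f$,
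\begin{equation}\label{X}
\P\big\{g_L(\uu;E)>e^{-mL}\big\}\le e^{-f(L)}.
\end{equation}
Both remain true when $\eta$, $\zeta$, $m$ or $f$ is decreased. By \eqref{h2}, common parameters can therefore be chosen for any collection of sets $J$ for which they hold.

\begin{Thm}\label{Red}
If $\mathbf S(J,\eta)$ and $\mathbf X(J,\eta)$ hold for $J=\{1,\dots,N\}$, then the conclusions of Theorem \ref{Main} hold with this $\eta$.
\end{Thm}

The proof is in Appendix B. We establish $\mathbf S$ by induction on $|J|$, following the strategy of \cite{CS09} and distinguishing two kinds of cubes.

\begin{Def}
A cube $\BL_L(\uu)$ is split if there is a partition $J=J'\sqcup J''$ into non-empty sets with $|u_i-u_j|\ge3L$ for all $i\in J'$, $j\in J''$. Otherwise it is interactive.
\end{Def}

The center of an interactive cube satisfies $\diam\uu\le3NL$. If $|J|=1$, every cube is interactive.

\section{Split cubes}

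\begin{Lem}\label{Split}
Suppose that $\mathbf S(J',\eta)$ holds, with exponent $\zeta$, for all proper subsets $J'$ of $J$. Then there is $\zeta'\in(0,1)$ such that \eqref{S} holds with $\zeta'$ in place of $\zeta$ for all large $L$, all split cubes $\BL_L(\uu)\subset(\R^d)^J$ and all $E\le E_J+\eta$.
\end{Lem}

\begin{proof}
Put
\[
B=7p/b,\qquad\alpha=1/(4B),\qquad r=\lceil h_{k,a\alpha}(L)\rceil,\qquad\delta=r^{-B},\qquad t=h_{k,\zeta}(r).
\]
By \eqref{h1}--\eqref{h3}, for large $L$,
\[
r^4\le L/2,\qquad(\ln L)^2\le h_{k,a\alpha\zeta}(L)\le t\le r^\zeta,\qquad h_{k,a}(L)\ge(r/2)^{4B}\ge\delta^{-3}.
\]
In particular, $\|\uW\|\le\delta^3$ in \eqref{dec} on every subcube of $\BL_L(\uu)$. We use only the subcubes $\BL_r(\uy)$ with $\uy\in\BL_{r^4}(\uu)$.

Call such a point $\uy$ \emph{resonant} if $\dist(E,\sigma(\uH_{\BL_r(\uy)}))\le2\delta$. Call a sequence $\uy^1,\dots,\uy^n$ of such points a \emph{chain} if each $\uy^l$ has a particle at distance more than $3r$ from all particles of $\uy^1,\dots,\uy^{l-1}$. Consider the events
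\begin{align*}
\mathcal T&=\{\text{some }\BL_r(\uy_{J'})\text{ or }\BL_r(\uy_{J''})\text{ fails to be }(e^{-t},e^{-t/8})\text{-non-tunneling}\},\\
\mathcal C&=\{\text{there is a chain of }r\text{ resonant points}\},\\
\mathcal R&=\{\|\uG_{\BL_\rho(\uu)}\|>e^t\text{ for some }r\le\rho\le L\}.
\end{align*}

\emph{Step 1: the probabilities.} By Lemmas \ref{Tun} and \ref{Weg},
\[
\P\{\mathcal T\}\le96r^{4p}e^{-t/8},\qquad\P\{\mathcal R\}\le L^{p+1}e^{-bt}.
\]
Fix a chain. The operators attached to $\uy^1,\dots,\uy^{l-1}$ do not involve the amplitudes within distance $r+R$ of the distinguished particle of $\uy^l$. By Lemma \ref{Weg}, the conditional probability that $\uy^l$ is resonant, given that its predecessors are, is at most $r^p(2\delta)^b\le2r^{-6p}$. There are at most $(r^{4p})^r$ chains of length $r$, so
\[
\P\{\mathcal C\}\le(2r^{-2p})^r\le e^{-r}.
\]
The three probabilities add up to at most $e^{-\sqrt t}$. Assume from now on that none of the events occurs.

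\emph{Step 2: non-resonant points.} Let $\uy$ be non-resonant, and write $\BL_r(\uy)=\BL'\times\BL''$. The spectrum of $\uH_{\BL_r(\uy)}-\uW$ is at distance at least $\delta\ge e^{-t/8}$ from $E$. Let $|\uz-\uy|=r-1$. Exchanging $J'$ and $J''$ if necessary, we have $|\uz_{J'}-\uy_{J'}|=r-1$. By \eqref{tensor}, \eqref{window} and \eqref{NT},
\[
\|\chi_\uy\uG^0(E)\chi_\uz\|\le\sup_lg_r(\uy_{J'};E-\lambda_l)\le8e^{-t/8}\le\delta/2 .
\]
The resolvent identity gives $\|\uG_{\BL_r(\uy)}-\uG^0\|\le\delta^3/(2\delta^2)=\delta/2$. Therefore
\begin{equation}\label{nr}
r^pg_r(\uy;E)\le r^p\delta\le e^{-1}.
\end{equation}

\emph{Step 3: a layer without resonant points.} Take a chain of resonant points that cannot be extended. It has fewer than $r$ terms, so the set $Z\subset\Z^d$ of their particles has at most $Nr$ elements. Every particle of every resonant point $\uy$ is within $3r$ of $Z$. Hence $|\uy-\uu|=\max_j|y_j-u_j|$ is within $3r$ of one of the at most $N^2r$ numbers $|z-u_j|$, with $z\in Z$ and $j\in J$.

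The intervals $[\rho-r^2,\rho+r^2]$, with $\rho=3r^2i$ and $1\le i\le r^2/4$, are separated by gaps of length $r^2>6r$. There are more than $N^2r$ of them. So one of them contains no value $|\uy-\uu|$ with $\uy$ resonant. Lemma \ref{Layer} with $n=r$, together with \eqref{nr}, gives
\[
g_L(\uu;E)\le L^pe^{2t}e^{-r}\le e^{-t}.
\]
The lemma follows with $\zeta'=a\alpha\zeta/2$, since $h_{k,\zeta'}(L)\le\sqrt t$.
\end{proof}

\section{Interactive cubes. The sub-exponential bound}

\begin{Thm}\label{ThS}
There is $\eta\in(0,\eta_0/2]$ such that $\mathbf S(J,\eta)$ holds for every $J$.
\end{Thm}

\begin{proof}
Suppose that $\mathbf S(J',\eta)$ holds for all proper subsets of $J$, and take $\zeta'$ from Lemma \ref{Split}. If $|J|=1$, take $\eta=\eta_0/2$ and $\zeta'=1/2$. Put
\[
n=\lceil12/b\rceil+6,\qquad w=2n+21N,\qquad Y=4w .
\]
Choose $0<\zeta''\le\min(\zeta'/2,1/3)$ with $(2Y)^{\zeta''}\le2$, and let $h=h_{k,\zeta''}$. As in parts of \cite{GK01}, consecutive scales have a fixed ratio. Given a large $L$, put $r=\lfloor L/Y\rfloor$ and $t=h(r)$. Then $h(L)\le2t$ and $t\ge(\ln L)^2$.

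Fix $E\le E_J+\eta$ and assume \eqref{S}, with exponent $\zeta''$, at scale $r$. We deduce it at scale $L$. Call $\uy\in\BL_L(\uu)$ \emph{singular} if $g_r(\uy;E)>e^{-t}$. We exclude three events.
\psn
(a) Some singular point is the center of a split cube of radius $r$. By Lemma \ref{Split} and the inequality $h_{k,\zeta'}(r)\ge t^2$, this has probability at most $L^pe^{-t^2}$.
\psn
(b) Three singular points, at mutual distances more than $10Nr$, are centers of interactive cubes of radius $r$. The particles of any two such points are more than $4Nr$ apart, so the three cubes involve disjoint sets of amplitudes. By Lemma \ref{Cond}, the probability is at most $L^{3p}e^{-3t}$.
\psn
(c) $\|\uG_{\BL_\rho(\uu)}\|>e^{3t/b}$ for some $\rho\in\{wr,2wr,3wr,L\}$. By Lemma \ref{Weg}, the probability is at most $4L^pe^{-3t}$.
\psn
The total probability is at most $e^{-2t}$. Outside these events, the values $|\uy-\uu|$ of singular points lie in two intervals of length $20Nr$. The three intervals $[\rho-nr,\rho+nr]$, with $\rho=wr,2wr,3wr$, are separated by gaps of length $21Nr$. So one of them contains no such value, and Lemma \ref{Layer} yields
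\[
g_L(\uu;E)\le L^pe^{6t/b}(r^pe^{-t})^n\le L^pe^{6t/b-nt/2}\le e^{-2t}.
\]
This proves the step from $r$ to $L$ for all $L\ge L_0$, with $L_0$ independent of $E\le E_J+\eta$.

Enlarge $L_0$ so that Lemma \ref{ILS} applies from $L_0$ on, and replace $\eta$ by $\min(\eta,(YL_0)^{-2})$. That lemma gives \eqref{S} for $L_0\le L\le YL_0$. For $L>YL_0$ we have $L_0\le r<L$, and induction on $L$ proves $\mathbf S(J,\eta)$. As there are finitely many sets $J$, the number $\eta$ is decreased only finitely often.
\end{proof}

\section{From sub-exponential to exponential decay}

\begin{Thm}\label{ThX}
With $\eta$ as in Theorem \ref{ThS}, the bound $\mathbf X(J,\eta)$ holds for every $J$.
\end{Thm}

We again use induction on $|J|$. Suppose that \eqref{X} holds for all proper subsets of $J$, with a common $m$ and a common $f=h_{\kappa,\sigma}$. By \eqref{h2} we may take $\kappa>k$ and $\sigma\le1/2$. If $|J|=1$, take $m=1$ and any such $f$. For large arguments,
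\begin{equation}\label{fsmall}
f\le h_{k,\zeta},\qquad1/h_{k,a}(D)\le e^{-f(\ln D)},
\end{equation}
where $\zeta$ comes from Theorem \ref{ThS}. We shall prove \eqref{X} for $J$ with the rate function $\tilde f=h_{\kappa+2,\sigma}$. Fix $E\le E_J+\eta$.

\subsection{Scales and types}

Write $f^{[l]}=h_{\kappa,\sigma^l}$ for the iterates of $f$. Given a large $L$, put
\begin{gather*}
s_i=f^{[4(N+1-i)]}(\ln L),\qquad D_i=e^{s_i}\qquad(1\le i\le N),\\
T=T(L)=\lfloor D_1\rfloor,\qquad r_i=\lceil f^{[2]}(s_{i+1})\rceil\qquad(1\le i<N).
\end{gather*}
All these numbers tend to infinity with $L$. For large $L$,
\begin{gather}
T\ge(\ln L)^2,\qquad s_N^2\le\ln L\le\tilde f(T),\qquad f(T)\ge\max\{2\tilde f(L),(\ln L)^3\},\label{sc1}\\
s_i^2\le f(r_i)\le br_i,\qquad r_i\le\ln L,\qquad f(s_{i+1}-1)\ge4r_i .\label{sc2}
\end{gather}
For \eqref{sc1}, note that $D_1=h_{\kappa+1,\sigma^{4N}}(L)$, so that $T\ge h_{\kappa+1,\sigma^{4N+1}}(L)\ge\tilde f(L)$. Hence $f(T)\ge h_{\kappa+1,\sigma^{4N+2}}(L)$ and $\tilde f(T)\ge h_{\kappa+2,\sigma^2}(L)$, and \eqref{h2} applies. The other bounds follow from $f(s)\le\sqrt s$. In particular,
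\[
s_i^2=f^{[4]}(s_{i+1})^2\le f^{[3]}(s_{i+1})\le f(r_i),\qquad2f(s_{i+1}-1)\ge f(s_{i+1})\ge(r_i-1)^2 .
\]

\begin{Def}
Let $j\in J$. A point $\uy$ has $j$-type $N$ if all its particles are within distance $D_N$ of $y_j$. Otherwise its $j$-type is the least $i<N$ such that no distance $|y_l-y_j|$, $l\in J$, belongs to $(D_i,D_{i+1}]$.
\end{Def}

Such an $i$ exists: apart from $y_j$ and one particle beyond $D_N$, there are at most $N-2$ particles for $N-1$ intervals.

\subsection{Decay in the direction of one particle}

\begin{Lem}\label{Weight}
Let $J'$ be a proper subset of $J$, and let $\BL'=\BL_T(\uv)\subset(\R^d)^{J'}$. Put $F(\ux)=\frac m2|\ux_{J'}-\uv|$ and $r=r_i$, where $i<N$. For $E'\le E_{J'}+\eta$,
\begin{equation}\label{wt}
\|e^{-F}\uG_{\BL'}(E')e^F\|\le e^{3r}
\end{equation}
with probability at least $1-2T^pe^{-f(r)}$. If $E'\le E_{J'}-1$, then \eqref{wt} always holds.
\end{Lem}

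\begin{proof}
The last assertion follows from \eqref{CT}. By Lemma \ref{Weg} and $\mathbf X(J',\eta)$, with the stated probability we have $\|\uG_{\BL'}\|\le e^r$ and $g_r(\uy;E')\le e^{-mr}$ for all $\uy\in\BL'$.

Let $\uy,\uz\in\BL'$ and $\ell=|\uz-\uv|-|\uy-\uv|$. If $\ell\ge1$, put $n=\lfloor(\ell-1)/r\rfloor$, so that $nr\ge\ell-r$. Starting at $\uy$, apply Lemma \ref{GRI} $n$ times, in cubes of radius $r$, to $\uG_{\BL'}\chi_\uz\phi$. These cubes lie in $\BL_{|\uz-\uv|-1}(\uv)$ and so avoid the cell of $\uz$. Since $r^pe^{-mr}\le e^{-mr/2}$, we get
\[
\|\chi_\uy\uG_{\BL'}\chi_\uz\|\le e^re^{-mnr/2}\le e^{3r/2}e^{-m\ell/2}.
\]
The final bound also holds when $\ell\le0$. Thus $\|\chi_\uy e^{-F}\uG_{\BL'}e^F\chi_\uz\|\le e^{3r/2+1}$ for all $\uy,\uz$. Sum over the at most $T^{2p}\le e^{2ps_i}\le e^r$ pairs.
\end{proof}

We now set up an induction on the scale. Let $0<\mu\le m/2$, and assume that
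\begin{equation}\label{IH}
\P\{g_T(\uy;E)>e^{-\mu T}\}\le e^{-\tilde f(T)}\qquad\text{for all }\uy\in(\Z^d)^J,\ \P\in\fP.
\end{equation}
No lower bound on $L$ in the next two lemmas depends on $\mu$. Call $\uy$ \emph{$j$-slow} if
\[
\|\chi_\uy\uG_{\BL_T(\uy)}\chi_\uz\|>L^4e^{-\mu|z_j-y_j|}\qquad\text{for some }\uz\text{ with }|\uz-\uy|=T-1 .
\]

\begin{Lem}\label{Slow}
Assume \eqref{IH}. If $\uy$ has $j$-type $i$, then
\[
\P\big\{\uy\text{ is $j$-slow}\ \big|\ {\rm V}_s,\ |s-y_j|>3D_i\big\}\le e^{-s_i^2/2}.
\]
\end{Lem}

\begin{proof}
If $i=N$, the cube involves only amplitudes within $3D_N$ of $y_j$. The claim then follows from \eqref{IH}, \eqref{sc1} and Lemma \ref{Cond}.

Let $i<N$ and $r=r_i$. Put $J'=\{l:|y_l-y_j|\le D_i\}$ and $J''=J\setminus J'$; both sets are non-empty. Write $\BL_T(\uy)=\BL'\times\BL''$. On this cube the two groups are at distance at least $D_{i+1}-3D_i\ge D_{i+1}/e$. So $\|\uW\|\le e^{-4r}$, by \eqref{fsmall} and \eqref{sc2}.

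The conditioning fixes $\uH_{\BL''}$, whereas $\uH_{\BL'}$ involves only amplitudes within $3D_i$ of $y_j$. The inequality $E-\lambda_l>E_{J'}-1$ can hold only for low eigenvalues $\lambda_l$ of $\uH_{\BL''}$. By \eqref{window} and Lemmas \ref{Cond} and \ref{Weight}, the bound \eqref{wt} holds at all energies $E-\lambda_l$, except with conditional probability at most
\[
2T^{2p}e^{-f(r)}\le2e^{2ps_i-s_i^2}\le e^{-s_i^2/2}.
\]
In that case \eqref{tensor} gives $\|e^{-F}\uG^0e^F\|\le e^{3r}$. Since $\uW$ commutes with $e^F$, the Neumann series gives $\|e^{-F}\uG_{\BL_T(\uy)}e^F\|\le2e^{3r}$. As $j\in J'$ and $r\le\ln L$,
\[
\|\chi_\uy\uG_{\BL_T(\uy)}\chi_\uz\|\le2e^{3r+1}e^{-m|z_j-y_j|/2}\le L^4e^{-\mu|z_j-y_j|}.\qedhere
\]
\end{proof}

\subsection{The inductive step}

\begin{Lem}\label{Step}
Assume \eqref{IH} and put $\gamma=1/\ln L$. For large $L$,
\[
\P\big\{g_L(\uu;E)>e^{-(1-14N^2\gamma)\mu L}\big\}\le e^{-\tilde f(L)}.
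\]
\end{Lem}

\begin{proof}
\emph{Step 1: a Peierls-type count.} Put $n_i=\lfloor\gamma L/D_i\rfloor$, so that $n_i\ge\sqrt L$. An \emph{$(i,j)$-chain} is a sequence $\uy^1,\dots,\uy^{n_i}$ of points of $j$-type $i$ with two properties:
\psn
(a) each $y_j^l$ is at distance more than $5D_i$ from all particles of $\uy^1,\dots,\uy^{l-1}$;
\psn
(b) $\sum_{l=1}^{n_i}|\uy^l-\uy^{l-1}|\le LT$, where $\uy^0=\uu$.
\psn
The number of sequences satisfying (b) is at most
\[
e^{n_i}\Big(\sum_{\uv}e^{-n_i|\uv|/(LT)}\Big)^{n_i}\le(CLT/n_i)^{Ndn_i}\le D_i^{3Ndn_i}=e^{3Nds_in_i}.
\]
Slowness of a point depends only on amplitudes within $T+R\le2D_i$ of its particles. By (a) and successive use of Lemma \ref{Slow}, a given chain consists of $j$-slow points with probability at most $e^{-n_is_i^2/2}$. So the probability that some $(i,j)$-chain does so is at most $e^{-n_i}$.

We now assume that this happens for no $i$ and $j$, that $\|\uG_{\BL_L(\uu)}\|\le e^{\sqrt L}$, and that
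\begin{equation}\label{contr}
g_T(\uy;E)\le e^{-f(T)}\le e^{-(\ln L)^3}\qquad\text{for all }\uy\in\BL_L(\uu).
\end{equation}
By Lemma \ref{Weg}, Theorem \ref{ThS} and \eqref{sc1}, the excluded event has probability at most
\[
N^2e^{-\sqrt L}+L^pe^{-b\sqrt L}+L^pe^{-f(T)}\le e^{-\tilde f(L)}.
\]

\emph{Step 2: a path.} Let $\psi=\uG_{\BL_L(\uu)}\chi_\uw\phi$, with $|\uw-\uu|=L-1$ and $\|\phi\|=1$. Put $\uv^0=\uu$. As long as $l<L$ and $|\uv^l-\uu|\le L-2-T$, Lemma \ref{GRI} provides $\uv^{l+1}$ with $|\uv^{l+1}-\uv^l|=T-1$ and
\[
\|\chi_{\uv^l}\psi\|\le a_l\|\chi_{\uv^{l+1}}\psi\|,\qquad a_l=T^p\|\chi_{\uv^l}\uG_{\BL_T(\uv^l)}\chi_{\uv^{l+1}}\|.
\]
By \eqref{contr}, $a_l\le e^{-2}$. If $\uv^l$ is not $j$-slow, we have two bounds on the norm in $a_l$. Their geometric mean, with weight $\gamma$ on \eqref{contr}, gives
\begin{equation}\label{fast}
a_l\le e^{-2}\exp\big(-(1-\gamma)\mu|v_j^{l+1}-v_j^l|\big).
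\end{equation}
Let the path end at $\uv^n$. If $n=L$, then $\|\chi_\uu\psi\|\le e^{\sqrt L-2L}\le e^{-L}$, which suffices. Otherwise $n\ge L/(2T)\ge\sqrt L$, and we can fix $j$ with $|v_j^n-u_j|\ge L-1-T$.

\emph{Step 3: slow steps cover little distance.} Let $I_l$ be the interval with endpoints $|v_j^l-u_j|$ and $|v_j^{l+1}-u_j|$. Its length is at most $|v_j^{l+1}-v_j^l|\le T$, and these intervals cover $[0,L-1-T]$.

Fix $i$. Go along the path, and select a $j$-slow point of $j$-type $i$ whenever its $j$-th particle is more than $5D_i$ away from all particles of the points already selected. Fewer than $n_i$ points are selected, since otherwise the first $n_i$ would form an $(i,j)$-chain. So the $j$-th particle of every $j$-slow point of $j$-type $i$ on the path is within $5D_i$ of a fixed set of at most $Nn_i$ sites. The corresponding intervals $I_l$ lie in a set of measure at most $12D_iNn_i\le12N\gamma L$.

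Summing over $i$, we obtain
\[
\sum_{l<n:\ \uv^l\text{ not $j$-slow}}|v_j^{l+1}-v_j^l|\ge L-1-T-12N^2\gamma L\ge(1-13N^2\gamma)L .
\]
By \eqref{fast},
\[
\|\chi_\uu\psi\|\le e^{\sqrt L-2n}e^{-(1-\gamma)(1-13N^2\gamma)\mu L}\le e^{-(1-14N^2\gamma)\mu L}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThX}]
Since $\ln T\le\sqrt{\ln L}$, for large $L$ we have
\begin{equation}\label{mass}
\Big(1+\frac1{\ln T}\Big)\Big(1-\frac{14N^2}{\ln L}\Big)\ge1+\frac1{\ln L}.
\end{equation}
Choose $L_0$ so that \eqref{mass} and Lemma \ref{Step} apply for $L\ge L_0$. We also require that \eqref{S} and $h_{k,\zeta}(L)\ge\tilde f(L)\ge1$ hold for $L\ge T(L_0)$. Put
\[
\mu_*=\min\{m/4,\,1/(2L_0)\},\qquad\mu(L)=\mu_*(1+1/\ln L).
\]
We claim that $\P\{g_L(\uu;E)>e^{-\mu(L)L}\}\le e^{-\tilde f(L)}$ for all $L\ge T(L_0)$. For $L<L_0$ this follows from \eqref{S}, because $\mu(L)L\le1$. For $L\ge L_0$ we have $T(L_0)\le T(L)<L$, and the claim follows by induction from \eqref{mass} and Lemma \ref{Step} with $\mu=\mu(T)$. Thus $\mathbf X(J,\eta)$ holds with $\mu_*$ and $\tilde f$.
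\end{proof}

\noindent\textit{Theorems \ref{ThS}, \ref{ThX} and \ref{Red} together prove Theorem \ref{Main}.}

\section{Appendix A. Proof of Lemma \ref{Tun}}

Fubini's theorem is the usual first step from fixed to variable energy; see \cite{ETV11,CS17}. We follow it by polynomial interpolation, which preserves exponential decay even when $\delta$ is much larger than $q$.

For $E\le E_J-1$, the bound \eqref{NT} follows from \eqref{CT}. The set
\[
\mathcal B=\{E\in[E_J-2,E_J+\eta]:g_L(\uu;E)>q\}
\]
has expected measure at most $3\delta^2$. So its measure is at most $\delta/16$ with probability at least $1-48\delta$. Assume this, and let $E\in[E_J-1,E_J+\eta]$ be at distance at least $\delta$ from the spectrum. For $|\uw-\uu|=L-1$, the function
\[
\Gamma(z)=\tfrac\delta2\,\chi_\uu\uG_{\BL_L(\uu)}(E+\delta z/2)\chi_\uw
\]
is holomorphic near the closed unit disc and has norm at most $1$ on it. Its norm is at most $q$ on a closed subset of $[-1/4,0]$ of measure at least $1/8$. For any $n\ge1$, a greedy choice gives points $z_1<\dots<z_n$ of this subset with $z_{i+1}-z_i\ge1/(8n)$.

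Let $P$ be the Lagrange interpolation polynomial of $\Gamma$ at these points. Then
\[
\|P(0)\|\le q\sum_{i=1}^n\frac{(2n)^{n-1}}{(i-1)!\,(n-i)!}=q\,\frac{(4n)^{n-1}}{(n-1)!}\le q(4e)^n\le qe^{3n}.
\]
By the residue theorem,
\[
\|\Gamma(0)-P(0)\|=\Big\|\frac1{2\pi i}\oint_{|z|=1}\frac{\Gamma(z)}z\prod_{l=1}^n\frac{-z_l}{z-z_l}\,dz\Big\|\le3^{-n}.
\]
Thus $\|\Gamma(0)\|\le qe^{3n}+e^{-n}$, which is also true for $n=0$. Taking $n=\lfloor\frac14\ln(1/q)\rfloor$ gives $\|\Gamma(0)\|\le4q^{1/4}$, and \eqref{NT} follows.\qed

\section{Appendix B. Proof of Theorem \ref{Red}}

Let $J=\{1,\dots,N\}$, so that $E_J=E_0^*$. Call a cube $\BL_L(\uu)$ \emph{good at $E$} if
\[
\dist(E,\sigma(\uH_{\BL_L(\uu)}))\ge\delta\qquad\text{and}\qquad g_L(\uu;E)\le8q^{1/4}/\delta .
\]

\begin{Lem}\label{Two}
Suppose that $\BL_L(\uu)$ and $\BL_L(\uv)$ satisfy the hypothesis of Lemma \ref{Tun}, with $\eta,\delta\le\eta_0/2$, and that $d_H(\uu,\uv)\ge3L$. With probability at least $1-3L^{2p}\delta^b$, at every $E\in I$ one of the two cubes is good.
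\end{Lem}

\begin{proof}
By symmetry, we may assume that some $u_j$ is at distance at least $3L$ from all particles of $\uv$. Condition on the amplitudes with $|s-u_j|>L+R$; this fixes $\uH_{\BL_L(\uv)}$. Apply Lemma \ref{Weg} to $\BL_L(\uu)$, with width $2\delta$, at each eigenvalue of $\uH_{\BL_L(\uv)}$ not exceeding $E_0^*+\eta_0$. Except with probability $L^{2p}(2\delta)^b$, no $E\in I$ is within $\delta$ of both spectra. Except with probability $96\delta$, both cubes are non-tunneling.
\end{proof}

\noindent\textit{Dynamical localization.} We may assume that $d_H(\uu,\uv)$ is large. Put
\[
L=\lfloor d_H(\uu,\uv)/3\rfloor,\qquad q=e^{-h_{k,\zeta}(L)},\qquad\delta=q^{1/16}.
\]
By \eqref{S}, Lemma \ref{Two} applies; suppose that its event occurs. Partition $I$ into at most $\delta^{-4}$ intervals of length at most $\delta^4$, and choose an energy in each. Let $I'$ be the union of the intervals at whose chosen energy $\BL_L(\uu)$ is good.

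If $K$ is one of these intervals, $E$ its chosen energy and $\psi=P_K\psi$, then $\|(\uH-E)\psi\|\le\delta^4\|\psi\|$. Lemma \ref{GRI} gives $\|\chi_\uu P_K\|\le9L^p\delta^3$. Hence
\[
\|\chi_\uu P_{I'}\|^2=\|\chi_\uu P_{I'}\chi_\uu\|\le\sum_K\|\chi_\uu P_K\|^2\le81L^{2p}\delta^2 .
\]
The same bound holds for $\chi_\uv P_{I\setminus I'}$. So, for every $|\phi|\le1$,
\[
\|\chi_\uu\phi(\uH)P_I\chi_\uv\|\le\|\chi_\uu P_{I'}\|+\|P_{I\setminus I'}\chi_\uv\|\le18L^p\delta .
\]
The expectation in (ii) is thus at most $18L^p\delta+3L^{2p}\delta^b$. By \eqref{h2} and \eqref{h3}, this proves (ii) with $\zeta^*=\zeta/2$ and a sufficiently large $C$. (For $k\geq 1$ we choose $C$ after, if necessary, decreasing $\zeta^*$: fix first $C>e$ with $\ln_kC>0$, and note that $h_{k,\zeta^*}\to\exp_k(0)$ on bounded sets as $\zeta^*\to0$. Taking $C>\exp(1+\exp_k(0))$ and $\zeta^*$ small then covers the bounded values of $d_H$.)

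\pmn\textit{Pure point spectrum.} By \eqref{h2} and $d_H(\uu,\uv)\ge|\uu|-|\uv|$, the bound (ii) is summable in $\uu$. Almost surely, therefore, every vector $\psi=P_I\chi_\uv\phi$ satisfies
\[
\lim_{\rho\to\infty}\ \sup_t\|\one_{\{|\ux|>\rho\}}e^{-it\uH}\psi\|=0 .
\]
The operators $\one_{\{|\ux|\le\rho\}}(\uH+i)^{-1}$ are compact, because the form domain is $H^1$. Under this compactness condition, the RAGE theorem \cite[Section 5.4]{CFKS87} states that every vector with the displayed property belongs to the pure point subspace. These vectors span a dense subspace of the range of $P_I$.

\pmn\textit{Exponential decay.} Fix $\uv$. For large $|\uu|$ put
\[
L=\lfloor|\uu|/4\rfloor,\qquad q=e^{-mL},\qquad\delta=e^{-f(L)/2},
\]
with $m$ and $f$ from \eqref{X}. Lemma \ref{Two} applies, and by \eqref{h2} its exceptional probabilities are summable in $\uu$. By the Borel--Cantelli lemma, almost surely its conclusion holds for every $\uv$ and all but finitely many $\uu$, depending on $\uv$.

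Let $\Psi$ be a normalized eigenfunction with eigenvalue $E\in I$, and choose $\uv$ with $\chi_\uv\Psi\ne0$. If a cube $\BL_L(\uy)$ is good at $E$ and $L$ is large, Lemma \ref{GRI} gives
\[
\|\chi_\uy\Psi\|\le8L^pe^{-mL/4+f(L)/2}\le e^{-mL/5}.
\]
For large $L$ this is impossible with $\uy=\uv$. So it holds with $\uy=\uu$ for all large $|\uu|$, which proves (i) with $m^*=m/20$.\qed

\pmn\textbf{Remark.} Suppose that $\Phi\equiv1$ and that the amplitudes are independent, with densities of uniformly bounded variation on $\R$. Then (ii) holds with $d_H$ replaced by $d_S(\uu,\uv)=\min_\pi|\pi\uu-\uv|$, where $\pi$ runs over the permutations of the particles. Only the comparison of spectra in Lemma \ref{Two} needs a change, for which we use Chulaevsky's idea of a common shift of the amplitudes \cite{C14A}.

Let $d_S(\uu,\uv)>6NL$. Join two of the $2N$ particles if their distance is at most $3L$. Some connected component contains different numbers $n\ne n'$ of particles of $\uu$ and of $\uv$. Let $S$ be the set of sites within $L+R$ of this component. Adding $\tau\one_S$ to the amplitudes shifts the two spectra by $n\tau$ and $n'\tau$. Consider the event that two eigenvalues with given indices, one from each cube, differ by at most $2\delta$. Its translates by $5l\delta\one_S$, $0\le l\le\delta^{-1/2}$, are disjoint, and their probabilities differ by at most $C|S|\delta^{1/2}$. So the event has probability at most $C'|S|\delta^{1/2}$. Summing over the indices of low eigenvalues gives the bound $L^{3p}\delta^{1/2}$, and the proof of (ii) goes through with $L=\lfloor d_S(\uu,\uv)/(7N)\rfloor$.

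\end{document}
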